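# UNIFORM HYPERBOLICITY FROM TOTAL PROBABILITY, WITHOUT THE ERGODIC THEOREM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Alves, Araújo and Saussol proved that nonuniform expansion on a set of total probability forces a local diffeomorphism of a compact manifold to expand uniformly. We derive their theorem, and its counterpart for diffeomorphisms, from one counting estimate along the least expanding orbit segments. No ergodic theorem is used.

## CONTENTS

1. Introduction
2. A preliminary lemma
3. Proofs of main results
4. Final remarks

## 1. INTRODUCTION

Let $M$ be a compact Riemannian manifold and $f:M\to M$ a $C^1$ local diffeomorphism. We write $|\cdot|$ for the norms of tangent vectors and of linear maps between tangent spaces.

One calls $f$ *uniformly expanding* when, for some $C>0$ and $\sigma>1$,

$$|df^n_x(v)|\ge C\sigma^n|v|\qquad(x\in M,\ v\in T_xM,\ n\ge1),\tag{1}$$

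and *nonuniformly expanding at $x$* when

$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log|(df_{f^jx})^{-1}|<0.\tag{2}$$

A Borel set has *total probability* when every $f$-invariant Borel probability measure gives it full measure. Our purpose is to give an elementary proof of the main theorem of [1].

**Theorem A** (Alves, Araújo, Saussol). *A $C^1$ local diffeomorphism of a compact Riemannian manifold that satisfies (2) on a set of total probability satisfies (1).*

In [1], Birkhoff's theorem first extends (2) to every point. A finite cover and a sequence of stopping times then make the estimate uniform, and a division with remainder gives (1). Cao [5] weakened the hypothesis to positivity of all Lyapunov exponents. Cao, Luzzatto and Rios [6] gave another argument, using Birkhoff's theorem and ergodic decomposition on the unit tangent bundle. Theorem A also follows by combining Birkhoff's theorem with the semi-uniform ergodic theorem [10, 12]; see [9, Appendix A] for an exposition and [3, §2.2] for its history.

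Each of these proofs rests on a pointwise ergodic theorem. The proof below needs only two basic facts about Borel probability measures on a compact metric space [4, Theorems 5.1 and 2.1]:

- every sequence of them has a weak\* convergent subsequence;
- if $\mu_n\to\mu$ and $U$ is open, then $\liminf\mu_n(U)\ge\mu(U)$.

The idea is to bound the worst growth rate $\beta$ of $\log|(df^n)^{-1}|$ in terms of itself. Suppose $\beta\ge0$. At least half of a suitable extremal orbit segment is covered by blocks with rate below $-2\varepsilon$, for some $\varepsilon>0$. The rest has rate at most $\beta+\varepsilon$, by the definition of $\beta$. Averaging gives $\beta\le(\beta-\varepsilon)/2$, which is absurd.

Two ingredients are classical. Limits of orbit measures go back to Krylov and Bogolyubov, and are used in [1]. The greedy selection of blocks comes from the proofs of the ergodic theorems by Katznelson and Weiss [8] and Steele [11], and a form of it appears in [1, Lemma 2.2]. The closest argument we know is Furman's [7, Theorem 1] for uniquely ergodic systems, where the blocks start at visits to an open set that has almost full measure by Kingman's theorem. What we add is to estimate the gaps between blocks by $\beta$ itself, and to make the blocks absorb the resulting constants. Measure greater than one half is then enough, and the hypothesis supplies this directly.

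The argument applies equally to diffeomorphisms. Let $\Lambda$ be a compact set with $f(\Lambda)\subset\Lambda$, carrying a continuous $df$-invariant splitting $T_\Lambda M=E^{cs}\oplus E^{cu}$. The analogues of (2) are

$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\big|df^{-1}|E^{cu}_{f^jx}\big|<0\tag{3}$$

and

$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\big|df|E^{cs}_{f^jx}\big|<0.\tag{4}$$

**Theorem B** ([1, Theorem C]). *Let $f$ be a $C^1$ diffeomorphism and $\Lambda$ as above. If (3) holds on a set of total probability for $f|\Lambda$, then there are $C>0$ and $\sigma>1$ with*

$$|df^n_x(v)|\ge C\sigma^n|v|\qquad(x\in\Lambda,\ v\in E^{cu}_x,\ n\ge1).$$

*If (4) holds on such a set, then there are $C>0$ and $\sigma>1$ with*

$$|df^n_x(v)|\le C\sigma^{-n}|v|\qquad(x\in\Lambda,\ v\in E^{cs}_x,\ n\ge1).$$

When both hypotheses hold, $\Lambda$ is therefore hyperbolic. Compactness of $\Lambda$ is implicit in [1] and cannot be dropped; see Section 4.

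## 2. A PRELIMINARY LEMMA

Let $f$ be a continuous self-map of a nonempty compact metric space $X$. Let $\varphi_n:X\to\mathbb R$, $n\ge0$, be continuous functions with $\varphi_0=0$ and

$$\varphi_{m+n}\le\varphi_m+\varphi_n\circ f^m\qquad(m,n\ge0).\tag{5}$$

**Lemma 2.1.** *If $\liminf_n\varphi_n/n<0$ on a set of total probability, then there are $K\ge0$ and $c>0$ such that $\varphi_n\le K-cn$ on $X$ for all $n\ge0$.*

*Proof.* Put

$$\beta=\limsup_{n\to\infty}\frac1n\max_X\varphi_n,$$

which is at most $\max_X\varphi_1$ by (5). For each real $b>\beta$ there is $K\ge0$ such that

$$\varphi_k\le K+bk\quad\text{on $X$, for all }k\ge0.\tag{6}$$

So it suffices to show that $\beta<0$. Suppose that $\beta\ge0$.

Let $x_n$ maximize $\varphi_n$, and set $\mu_n=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx_n}$. Restrict $n$ to a subsequence along which $\varphi_n(x_n)/n\to\beta$ and $\mu_n$ converges weak\* to a probability measure $\mu$. This measure is invariant, because $f_*\mu_n-\mu_n=(\delta_{f^nx_n}-\delta_{x_n})/n\to0$.

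By hypothesis, there is $\varepsilon>0$ such that $A=\{\liminf_k\varphi_k/k<-2\varepsilon\}$ has $\mu(A)>1/2$. Take $K$ from (6) with $b=\beta+\varepsilon$. The open sets

$$U_L=\{x\in X:\ \varphi_k(x)<-K-2\varepsilon k\ \text{ for some }1\le k\le L\}$$

increase with $L$ and cover $A$, so we can fix $L$ with $\mu(U_L)>1/2$. Then $\liminf\mu_n(U_L)>1/2$. Hence, for large $n$, the set

$$J=\{0\le j\le n-L:\ f^jx_n\in U_L\}$$

has at least $n/2$ elements.

Cover $J$ from left to right: take the least $j\in J$ not yet covered, and select a block $[j,j+k)$ with $1\le k\le L$ and $\varphi_k(f^jx_n)<-K-2\varepsilon k$. This produces $r$ disjoint blocks in $[0,n)$, of total length $\ell\ge n/2$. They leave $r+1$ gaps, possibly empty, of total length $n-\ell\le n/2$. Split $\varphi_n(x_n)$ into blocks and gaps by (5), and apply (6) to each gap. As $\beta+\varepsilon>0$, we get

$$\varphi_n(x_n)\le\underbrace{-rK-2\varepsilon\ell}_{\text{blocks}}+\underbrace{(r+1)K+(\beta+\varepsilon)(n-\ell)}_{\text{gaps}}\le K+\frac{\beta-\varepsilon}{2}\,n.\tag{7}$$

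Dividing by $n$ and passing to the limit gives $\beta\le(\beta-\varepsilon)/2$, which contradicts $\beta\ge0$. $\square$

## 3. PROOFS OF MAIN RESULTS

*Proof of Theorem A.* Take $X=M$ and $\varphi_n(x)=\log|(df^n_x)^{-1}|$. These functions are continuous, and the chain rule gives (5). In particular $\varphi_n\le\sum_{j=0}^{n-1}\varphi_1\circ f^j$, so $\liminf\varphi_n/n<0$ wherever (2) holds. Lemma 2.1 yields

$$|v|\le e^{\varphi_n(x)}|df^n_x(v)|\le e^{K-cn}|df^n_x(v)|.$$

This is (1) with $C=e^{-K}$ and $\sigma=e^c$. $\square$

*Proof of Theorem B.* Take $X=\Lambda$ and, for the two assertions respectively,

$$\varphi_n(x)=\log\big|(df^n_x|E^{cu}_x)^{-1}\big|\qquad\text{and}\qquad\varphi_n(x)=\log\big|df^n_x|E^{cs}_x\big|.$$

Since the bundles are continuous and invariant, these functions are continuous and satisfy (5). Again $\varphi_n(x)\le\sum_{j=0}^{n-1}\varphi_1(f^jx)$. In the second case the right side is the sum in (4). In the first it is the sum in (3) taken over $1\le j\le n$, and this shift of index changes the sum by a bounded amount. In either case Lemma 2.1 gives $\varphi_n\le K-cn$. This is the desired estimate, with $\sigma=e^c$ and with $C=e^{-K}$ or $C=e^K$ respectively. $\square$

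## 4. FINAL REMARKS

We close with a comparison of methods and two comments on the hypotheses.

**What has been removed.** The shortest earlier route to Theorem A that we know has three steps. If the sum in (2) is nonnegative somewhere for every $n$, then a limit $\mu$ of orbit measures satisfies $\int\log|(df)^{-1}|\,d\mu\ge0$. Birkhoff's theorem contradicts this, so some iterate of $f$ expands. Division with remainder then gives (1). If the proof of Birkhoff's theorem is not counted, that route is also short. Ours retains the limit of orbit measures, and replaces the integral, the ergodic theorem and the division by the count leading to (7).

That count is less than a proof of the ergodic theorem. In the block proofs [2, 8, 11], uncovered times are estimated one at a time, so their proportion must tend to zero. The blocks must then follow the variable rate $\liminf\varphi_n(x)/n$. One has to show that this rate is invariant, integrate the block estimate, and pass to the limit in the block length and the error. In Lemma 2.1 the rate is a constant, the parameters $\varepsilon,K,L$ are chosen once, and the functions $\varphi_n$ are never integrated. The invariance of $\mu$ serves only to invoke the hypothesis.

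**Positive Lyapunov exponents.** Condition (2) entered only through its consequence

$$\liminf_{n\to\infty}\frac1n\log|(df^n_x)^{-1}|<0.$$

At an Oseledets regular point, this says that all Lyapunov exponents are positive. So the same proof gives Cao's stronger theorem [5] for local diffeomorphisms, with no use of Kingman's theorem or of the unit tangent bundle.

**Compactness.** The statement of [1, Theorem C] does not mention that $\Lambda$ is compact, but its proof applies lemmas about compact spaces to $\Lambda$. To see that the assumption is needed, take a circle diffeomorphism equal to $x\mapsto x+x^5\sin(1/x)$ near $0$. It has repelling fixed points $p_i\to0$ whose multipliers tend to $1$. On $\Lambda=\{p_i:i\ge1\}$, with $E^{cu}$ the whole tangent line, (3) holds at every point and yet the expansion is not uniform.
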